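\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vp}{\mathsf{p}}

\begin{document}

\title{Testing the Twin Higgs Symmetry Without a Narrow Radial Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The enhanced global symmetry of the Twin Higgs can be tested by comparing the rate of a narrow radial mode with the couplings of the light Higgs. We derive a test that needs no radial mode. In the limit of exact SO(8)/SO(7) symmetry, at any coupling and for all multiplicities, the invisible cross section in longitudinal $W^+W^-$ fusion equals the cross section for $ZZ$ to produce only $W$ and Higgs bosons. The standard forward dispersion relation then ties the Higgs coupling deviation to visible rates alone. We prove that visible $W^+W^-$ fusion supplies at least a fraction $(1+\sqrt{73})/18\simeq0.53$ of this sum rule, compared with $4/7$ for a narrow radial mode. In the linear model, a weighted di-Higgs rate follows the narrow width prediction up to the one-loop factor $1-0.009\,\Gamma/m$, and all finite width corrections of leading order in the number of Goldstone bosons cancel.
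\end{abstract}

\maketitle

\section{Introduction}

The LHC has found none of the colored top partners that the simplest solutions to the hierarchy problem predict. The Twin Higgs~\cite{CGH,BGH} accounts for this by making the partners neutral under the standard model (SM) gauge groups. A $Z_2$ symmetry relates the SM to a twin sector, and the Higgs is a pseudo-Goldstone boson of an approximate global symmetry acting on both sectors. The construction has been extended to smaller twin sectors~\cite{CKSS}, to hard $Z_2$ breaking~\cite{Katz} and to composite completions based on SO(8)/SO(7)~\cite{GT,BGRW,LTW}. See Ref.~\cite{Review} for a review.

Reduced Higgs couplings and invisible Higgs decays are generic consequences~\cite{Burdman14}, but they do not reveal the global symmetry. Chacko, Kilic, Najjari and Verhaaren~\cite{CKNV} showed how it can be tested. If the symmetry is linearly realized and $Z_2$ is softly broken, the potential has four parameters. These are fixed by the electroweak scale, the Higgs mass, the Higgs coupling modifier $\kappa_V$ and the mass $m_+$ of the radial mode $h_+$. The rate of $h_+$ is then a prediction. For a heavy $h_+$ it reads
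\begin{equation}
\sigma(h_+\to hh)=\frac{1-\kappa_V^2}{7}\,\sigma_{\rm SM}(m_+),
\label{e.old}
\end{equation}
where $\sigma_{\rm SM}(m_+)$ is the production cross section of a SM Higgs of that mass, and the 7 counts the Goldstone bosons. Searches for $h_+$ have also been studied at the LHC~\cite{BST,Ahmed,Lifetime}, most recently in Ref.~\cite{Burdman26}, and at multi-TeV lepton colliders~\cite{BRST}.

Equation~\eqref{e.old} is a tree-level statement about a narrow resonance. However, the tuning improves as $m_+$ grows~\cite{CKNV}, and $\Gamma/m_+$ grows with it as $m_+^2$. In a composite completion there may be no recognizable $h_+$ at all~\cite{CKSS}, and spin-one resonances may take over part of its role. The test is therefore least reliable in the most natural models.

In this paper we remove the need for a radial mode. We start from the known sum rule for $1-\kappa_V^2$ in terms of total longitudinal cross sections~\cite{LRV,FRU,BMT}, which descends from pion physics~\cite{Adler}. In a Twin Higgs model it contains an invisible term. We show that the unbroken symmetry fixes this term exactly in terms of a visible cross section. This gives a parameter-free relation among visible quantities, with Eq.~\eqref{e.old} as its weak coupling limit. We then prove that strong dynamics can lower the integrated visible signal by less than 8\% relative to that limit. Whether unseen pseudo-Goldstone bosons can conceal $WW$ scattering was debated long ago within a large-$N$ model~\cite{CG,NY}. Our bound needs no model of the dynamics.

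The exact results hold in the limit of vanishing gauge couplings, Yukawa couplings and Higgs mass. All the work is analytic, and we make no claim about experimental reach.

In Sec.~\ref{s.general} we derive the results that hold at arbitrary coupling. In Sec.~\ref{s.linear} we return to the linear model, compute the correction to Eq.~\eqref{e.old} and allow for hard $Z_2$ breaking. Section~\ref{s.collider} gives the corresponding lepton collider rates, and Sec.~\ref{s.conclusion} concludes.

\section{The Goldstone Sector of the Twin Higgs\label{s.general}}

Consider a Higgs sector in which SO(8) is broken to SO(7) at the scale $F$. This includes the linear model, whose SU(4) invariant potential is automatically SO(8) invariant, with $F=\sqrt2 f$ in the notation of Ref.~\cite{CKNV}. In terms of the vacuum angle $\vartheta$,
\begin{equation}
v=F\sin\vartheta=246~\text{GeV},\qquad \kappa_V=\cos\vartheta,\qquad 1-\kappa_V^2=\frac{v^2}{F^2}.
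\end{equation}
The Goldstone bosons form a vector of SO(7). Four are visible: the components $w_1,w_2$ of the longitudinal $W^\pm$, the longitudinal $Z$, and $h$. The other three, $B_1,B_2,B_3$, belong to the twin gauge bosons. Below, $W$ and $Z$ always denote longitudinal modes. The elastic amplitude is
\begin{equation}
\mathcal M(ij\to kl)=A_s\,\delta_{ij}\delta_{kl}+A_t\,\delta_{ik}\delta_{jl}+A_u\,\delta_{il}\delta_{jk},
\label{e.amp}
\end{equation}
where $A_s=A(s,t,u)$, $A_t$ and $A_u$ follow by crossing, and $A\to s/F^2$ at low energy.

We make two assumptions.
\begin{itemize}
\item[(i)] We work in the symmetric limit. All couplings that break SO(8) are switched off at fixed $\vartheta$, and the Goldstone bosons are the only stable states of the Higgs sector. The symmetric interactions are arbitrary.
\item[(ii)] The forward $W^+W^-$ and $W^+W^+$ amplitudes have the usual analyticity and crossing properties, and their difference grows more slowly than $s$.
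\end{itemize}
Assumption (ii) is that of Ref.~\cite{FRU}. It holds order by order in the linear model, where amplitudes grow only logarithmically, and it follows from Regge behavior in a confining theory. Tree-level exchange of heavy elementary gauge bosons violates it and adds a constant to the sum rule~\cite{LRV,FRU}.

\subsection{Invisible Rates from Visible Rates}

We call a final state invisible if it contains only twin Goldstone bosons, and visible otherwise. The total $W^+W^-$ cross section splits as $\sigma_{+-}=\sigma_{\rm vis}+\sigma_{\rm inv}$. The total $W^+W^+$ cross section $\sigma_{++}$ is entirely visible, by charge conservation.

An invisible state $X$ is unchanged by the SO(4) that rotates the four visible flavors. For visible $i$ and $j$ this implies
\begin{equation}
\mathcal M(ij\to X)=\delta_{ij}\,\mathcal M_X .
\label{e.delta}
\end{equation}
Hence $W^+W^-$ and $ZZ$ have the same invisible cross section. Next consider the transformation
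\begin{equation}
w_1\leftrightarrow B_1,\qquad w_2\leftrightarrow B_2,\qquad h\leftrightarrow B_3,\qquad Z\to-Z .
\end{equation}
Its determinant is $+1$, so it belongs to SO(7). It leaves the initial state $ZZ$ unchanged. It maps the invisible states one-to-one onto the states made only of $W^\pm$ and $h$, with the same momenta. Therefore
\begin{equation}
\sigma_{\rm inv}(s)=\sigma(ZZ\to W^\pm\text{ and }h\text{ only})\equiv\sigma_{ZZ}^{Wh}(s).
\label{e.exchange}
\end{equation}
This identity holds at every energy and for every multiplicity, and uses only assumption (i). It relies on there being exactly three hidden Goldstone bosons.

The invisible rate can also be bracketed using $W^+W^-$ data alone. To see how the number $n$ of hidden Goldstone bosons enters, replace SO(7) by SO($n+4$) for the moment. The $n+2$ flavors $Z,h,B_1,\dots,B_n$ can be permuted, up to signs, without affecting the initial state. Let $\sigma_k$ be the cross section for final states that contain each of $k$ specified flavors from this set and nothing else. It depends only on $k$. In particular, $\sigma_1$ counts events with only Higgs bosons, and $\sigma_2$ those with both Higgs and $Z$ bosons and nothing else. Let $\sigma_{h+\rm miss}$ count events with only Higgs bosons and twin particles, at least one of each. Then
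\begin{equation}
\sigma_{\rm inv}=\sum_{k\ge1}\binom nk\sigma_k,\qquad
\sigma_{h+\rm miss}=\sum_{k\ge2}\binom n{k-1}\sigma_k .
\end{equation}
Since $\binom nk\le\frac{n-1}{2}\binom n{k-1}$ for $k\ge2$, we find
\begin{equation}
n\,\sigma_1+\binom n2\sigma_2\;\le\;\sigma_{\rm inv}\;\le\;n\,\sigma_1+\frac{n-1}{2}\,\sigma_{h+\rm miss}.
\label{e.sandwich}
\end{equation}
For $n=3$ the two sides differ by $3\sigma_3+\sigma_4$. In these terms at least one of the five flavors is absent. A rotation by $\pi$ in the plane of an absent flavor and a present one shows that each present flavor occurs an even number of times. The gap in Eq.~\eqref{e.sandwich} therefore comes only from final states with six or more particles.

\subsection{A Sum Rule for Visible Rates}

We recall the dispersion relation of Refs.~\cite{LRV,FRU}. Let $D(s)$ be the forward $W^+W^-$ amplitude minus the forward $W^+W^+$ amplitude. It satisfies $D(-s^*)=-D(s)^*$, and $D\to2s/F^2$ at small $s$. The optical theorem gives ${\rm Im}\,D=s(\sigma_{+-}-\sigma_{++})$. Integrate $D/s^2$ around the upper half plane, indenting the contour at the origin. The large arc vanishes by assumption (ii), leaving
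\begin{equation}
1-\kappa_V^2=I[\sigma_{+-}-\sigma_{++}],\qquad
I[\sigma]\equiv\frac{v^2}{\pi}\int_0^\infty\frac{ds}{s}\,\sigma(s).
\label{e.AW}
\end{equation}
This known relation does not test the Twin Higgs symmetry, since it holds equally in theories without it. Inserting Eq.~\eqref{e.exchange} gives a relation that does,
\begin{equation}
1-\kappa_V^2=I\big[\sigma_{\rm vis}-\sigma_{++}+\sigma_{ZZ}^{Wh}\big].
\label{e.main}
\end{equation}
Every term is visible, and no mass, width or coupling of a heavy state appears. Inserting Eq.~\eqref{e.sandwich} instead gives two-sided constraints on $n$.

If a narrow radial mode saturates the integral, then $I[\sigma(W^+W^-\to X)]=(1-\kappa_V^2)B_X$, where $B_X$ is its branching ratio. With $B_{WW}=2B_{ZZ}=2B_{hh}$, Eq.~\eqref{e.main} becomes $7B_{hh}=1$, which is Eq.~\eqref{e.old}.

Suppose instead that a narrow spin-one resonance in the $\mathbf{21}$ of SO(7) supplies a fraction $\omega$ of the integral. It has no $s$-channel pole in $A_s$, so it does not feed the $hh$ channel. The rate of $h_+$ is then smaller than Eq.~\eqref{e.old} by the factor $1-\omega$. The resonance test would reject this Twin Higgs model, whereas Eq.~\eqref{e.main} is satisfied.

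\subsection{The Minimal Visible Signal}

Strong dynamics might be expected to divert most of the rate into the twin sector. We now show that it cannot. At every energy,
\begin{equation}
\sigma_{\rm vis}\ge\eta\,(\sigma_{+-}-\sigma_{++}),\qquad \eta=\frac{1+\sqrt{73}}{18}=0.5302\ldots
\label{e.pointwise}
\end{equation}
The proof isolates the flavor of one outgoing particle, as in the isospin bounds on multi-pion production~\cite{LSP}.

In each final state, mark the particle with the largest momentum along the beam. Ties have measure zero. The scattered state produced from flavors $i,j$ can be written as $\sum_k|k\rangle\otimes\chi_{ijk}$, where $k$ is the marked flavor and the vector $\chi_{ijk}$ carries all other labels. We normalize states so that squared norms are cross sections. Separating the traces gives
\begin{equation}
\chi_{ijk}=\delta_{ij}\va_k+\delta_{ik}\vb_j+\delta_{jk}\vc_i+\tau_{ijk},
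\end{equation}
with $\tau$ traceless on every pair of indices. The objects $\va,\vb,\vc$ transform in the $\mathbf 7$, while $\tau$ contains only the $\mathbf{35}$, $\mathbf{77}$ and $\mathbf{105}$. By Schur's lemma, $\tau$ is orthogonal to the other three, and $\langle\va_i,\vb_j\rangle=\delta_{ij}\langle\va,\vb\rangle$, and similarly for the other pairs.

An initial state is specified by a flavor matrix $Y_{ij}$. Its trace part drops out of $\tau$. By Schur's lemma again,
\begin{equation}
\sum_k\Big\|\sum_{ij}Y_{ij}\tau_{ijk}\Big\|^2=t_{21}\|Y_{21}\|^2+t_{27}\|Y_{27}\|^2,\qquad t_{21},t_{27}\ge0,
\end{equation}
where $Y_{21}$ and $Y_{27}$ are the antisymmetric and symmetric traceless parts. Let $e_\pm=(e_1\pm ie_2)/\sqrt2$. For $W^+W^-$ we have $Y=e_+\otimes e_-$, with $\|Y_{21}\|^2=\frac12$ and $\|Y_{27}\|^2=\frac12-\frac17=\frac5{14}$. For $W^+W^+$ the matrix $Y=e_+\otimes e_+$ lies entirely in the $\mathbf{27}$. Writing $\vp=\vb+\vc$, we obtain
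\begin{align}
\sigma_{+-}&=7|\va|^2+2\,{\rm Re}\langle\va,\vp\rangle+\tfrac12|\vp|^2+\tfrac12|\vb-\vc|^2+\tfrac12t_{21}+\tfrac5{14}t_{27},\\
\sigma_{++}&=|\vp|^2+t_{27}.
\end{align}

By Eq.~\eqref{e.delta}, $\sigma_{\rm inv}$ can be computed with $Y=\frac14{\rm diag}(1,1,1,1,0,0,0)$, for which $\|Y_{27}\|^2=\frac14-\frac17=\frac3{28}$. In an invisible event the marked particle must be a twin. For such $k$ the terms $\vb$ and $\vc$ drop out, so that
\begin{equation}
\sigma_{\rm inv}\le3|\va|^2+\tfrac3{28}t_{27}.
\end{equation}
Combining the last three equations, for any $0\le\eta\le1$,
\begin{align}
\sigma_{\rm vis}-\eta(\sigma_{+-}-\sigma_{++})\ge{}&(4-7\eta)|\va|^2+2(1-\eta)\,{\rm Re}\langle\va,\vp\rangle+\tfrac{1+\eta}{2}|\vp|^2\nonumber\\
&+\tfrac{1-\eta}{2}\left(|\vb-\vc|^2+t_{21}\right)+\left(\tfrac14+\tfrac9{14}\eta\right)t_{27}.
\end{align}
The second line is nonnegative. The first is a perfect square when $(4-7\eta)(1+\eta)=2(1-\eta)^2$, that is, when $9\eta^2-\eta-2=0$. This proves Eq.~\eqref{e.pointwise}.

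Equality holds for two-body amplitudes with $A_t=A_u=-\frac{1-\eta}{1+\eta}A_s$. The constant therefore cannot be improved using the symmetry alone, although we do not claim that a complete theory attains it.

Integrating Eq.~\eqref{e.pointwise} and using Eq.~\eqref{e.AW} gives
\begin{equation}
I[\sigma_{\rm vis}]\ge0.530\,(1-\kappa_V^2).
\label{e.nolose}
\end{equation}
A narrow radial mode gives $4/7=0.571$ in place of $0.530$. Since Eq.~\eqref{e.pointwise} holds at each energy, the bound also applies to any energy range that saturates Eq.~\eqref{e.AW}.

In some composite models the right-handed top and its twin are additional massless states of the Higgs sector. They are SO(8) singlets, exchanged by an unbroken $Z_2$ that can be chosen to commute with SO(8). Including this exchange in the transformation above, Eqs.~\eqref{e.exchange} and \eqref{e.main} continue to hold if $\sigma_{ZZ}^{Wh}$ also admits right-handed tops. The marking argument applies unchanged to events with at least one Goldstone boson. The remaining events do not contribute to $\sigma_{++}$, and at least half of them are visible by the $Z_2$. The bound then holds with $\eta=1/2$.

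\section{The Radial Mode in the Linear Model\label{s.linear}}

\subsection{The Di-Higgs Rate at Finite Width}

In the linear model the test can be reduced to the $hh$ channel alone, even when $h_+$ is not narrow. We keep the number $N$ of Goldstone bosons general and take $V=\frac\lambda4(\Phi^2-F^2)^2$. At tree level $m_+^2=2\lambda F^2$ and
\begin{equation}
A=\frac{m_+^2}{F^2}\,\frac{x}{1-x},\qquad x\equiv\frac{s}{m_+^2}.
\label{e.tree}
\end{equation}
The loop expansion parameter and the width are
\begin{equation}
\epsilon=\frac{m_+^2}{32\pi^2F^2},\qquad \frac{\Gamma}{m_+}=N\pi\epsilon .
\end{equation}
Let $\sigma_{hh}=\sigma(W^+W^-\to hh)$ and define
\begin{equation}
R=\frac{N\,I[\sigma_{hh}]}{1-\kappa_V^2},
\end{equation}
so that Eq.~\eqref{e.old} corresponds to $R=1$.

Let $\langle\cdots\rangle$ denote the angular average. Equation~\eqref{e.amp} gives $\sigma_{hh}=\langle|A_s|^2\rangle/(32\pi s)$. The two-body parts of $\sigma_{+-}$ and $\sigma_{++}$ follow from this by replacing $|A_s|^2$ with
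\begin{equation}
(N-2)|A_s|^2+|A_s+A_t|^2+|A_s+A_u|^2\qquad\text{and}\qquad|A_t+A_u|^2,
\end{equation}
respectively. We therefore have the exact decomposition
\begin{equation}
\sigma_{+-}-\sigma_{++}=N\sigma_{hh}+\frac{{\rm Re}\,\langle A_s^*(A_t+A_u)-A_t^*A_u\rangle}{16\pi s}+\Delta\sigma_{>2},
\label{e.decomp}
\end{equation}
where $\Delta\sigma_{>2}$ comes from final states with more than two particles.

The integral of the left side is fixed by Eq.~\eqref{e.AW}. The $s$-channel pole of $h_+$ appears only in $A_s$, so the interference terms are not enhanced by $1/\Gamma$. Their contribution starts at relative order $\epsilon$ and can be computed from Eq.~\eqref{e.tree}, with a principal value at $x=1$. The delta function part of the pole multiplies a one-loop phase and enters only at order $\epsilon^2$. At order $\epsilon$ the only contribution to $\Delta\sigma_{>2}$ is $W^+W^-\to h_+h_+$, followed by two decays.

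The one-loop correction to $R$ thus follows from three tree-level integrals, none of which depends on $N$. They are evaluated in the Appendix, with the result
\begin{equation}
R=1-\left(6\sqrt3\,\pi-16-\frac{5\pi^2}{3}\right)\epsilon+O(\epsilon^2)=1-0.199\,\epsilon+O(\epsilon^2).
\label{e.R}
\end{equation}
For $N=7$ this is $R=1-0.009\,\Gamma/m_+$. The Appendix also shows that Eq.~\eqref{e.R} reproduces the known one-loop width of a heavy SM Higgs. We have not computed the full $\epsilon^2$ term, and its coefficient need not be as small.

It is important to integrate over the whole line shape. Suppose the integral is restricted to $x_1<x<x_2$, with both edges many widths from the peak. Subtracting the tails of Eq.~\eqref{e.tree} gives
\begin{equation}
R(x_1,x_2)=1-0.199\,\epsilon-\frac{\Gamma}{\pi m_+}\left(\frac{x_1}{1-x_1}+\frac1{x_2-1}\right)+O(\epsilon^2).
\label{e.window}
\end{equation}
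For a mass window of $\pm15\%$ the last term is $-1.8\,\Gamma/m_+$, two hundred times the correction in Eq.~\eqref{e.R}.

The absence of a term $N\epsilon$ in Eq.~\eqref{e.R} extends to all powers of $N\epsilon$. At large $N$ with $\gamma=N\epsilon$ fixed, the sum of bubble diagrams is~\cite{CJP}
\begin{equation}
A=\frac{s}{F^2}\,\varphi(x),\qquad \varphi(x)=\frac1{1-x+\gamma x\ln(-x)},
\end{equation}
where $m_+$ is defined by ${\rm Re}\,A^{-1}=0$. On the cut ${\rm Im}\,\varphi=\pi\gamma x|\varphi|^2$, so
\begin{equation}
R=\gamma\int_0^\infty dx\,|\varphi|^2=\frac1\pi\int_0^\infty\frac{dx}{x}\,{\rm Im}\,\varphi .
\end{equation}
There are no complex poles, because $1/x-1+\gamma\ln(-x)$ has a negative imaginary part in the upper half plane. The only pole is the Landau pole at $x=-y_0$, where $\gamma\ln y_0=1+1/y_0$. Its residue is $1/(\gamma+1/y_0)$. Cauchy's theorem for $\varphi(0)=1$ then gives
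\begin{equation}
R=1-\frac1{1+\gamma y_0},\qquad y_0>e^{1/\gamma}.
\end{equation}
Every term $(N\epsilon)^k$ with $k\geq1$ cancels. The exponentially small remainder measures the sensitivity to the completion of the model. It is below $1.2\%$ for $\Gamma/m_+\le1/2$. It reaches about $11\%$ at $\Gamma/m_+=1$, where the Landau scale is only $5m_+$.

\subsection{Hard $Z_2$ Breaking and Identification of the Symmetry}

We now ask when passing the test implies the symmetry. Let the hidden scalar $\Phi_B$ have $n+1$ real components, with $n\ge1$, and allow arbitrary quartics,
\begin{equation}
V=-\frac{\mu_A^2}2\Phi_A^2-\frac{\mu_B^2}2\Phi_B^2+\frac{\lambda_A}4\Phi_A^4+\frac{\lambda_{AB}}2\Phi_A^2\Phi_B^2+\frac{\lambda_B}4\Phi_B^4 .
\end{equation}
The model of Ref.~\cite{CKNV} has $n=3$ and $\lambda_A=\lambda_B$. We work at tree level and neglect the gauge couplings. The coupling relations below are standard~\cite{BST,Ahmed}; we use them to interpret the tests of Sec.~\ref{s.general}.

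Let $v$ and $v_B$ be the two vacuum expectation values, $m_-$ the light Higgs mass, and $\alpha$ the mixing angle, so that $\kappa_V=\cos\alpha$. We assume $\sin^2\alpha\le1/4$, as the data require. With $\xi_A=(\Phi_A^2-v^2)/2v$ and $\xi_B=(\Phi_B^2-v_B^2)/2v_B$, the potential is, up to a constant,
\begin{equation}
V=\frac{m_+^2}2(\xi_A\sin\alpha+\xi_B\cos\alpha)^2+\frac{m_-^2}2(\xi_A\cos\alpha-\xi_B\sin\alpha)^2 .
\label{e.Vdiag}
\end{equation}
Define
\begin{equation}
\rho=\frac{v}{v_B}\cot\alpha,\qquad q=\cos^2\alpha+\rho\sin^2\alpha,\qquad\zeta=\frac{m_-^2}{m_+^2}.
\end{equation}
The quartic terms of Eq.~\eqref{e.Vdiag} give
\begin{equation}
\lambda_A:\lambda_{AB}:\lambda_B=(1+\zeta\cot^2\alpha):\rho(1-\zeta):\rho^2(1+\zeta\tan^2\alpha).
\label{e.quartics}
\end{equation}
The cubic terms give the couplings of $h_+$ to visible Goldstone bosons, hidden Goldstone bosons and $hh$ in the ratio $1:\rho:(1+2\zeta)q$. Hence
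\begin{equation}
r\equiv\frac{\Gamma_{hh}}{\Gamma_{ZZ}}=\sqrt{1-4\zeta}\,(1+2\zeta)^2q^2,\qquad
w\equiv\frac{\Gamma_{\rm inv}}{\Gamma_{ZZ}}=n\rho^2+w_0,
\label{e.rw}
\end{equation}
where $w_0\ge0$ accounts for any other hidden decays.

A single rate cannot identify the symmetry in this larger class. As $\zeta\to0$, Eq.~\eqref{e.old} requires only $6q^2=3+n\rho^2+w_0$. At small mixing this is solved by $n=1$, $w_0=0$ and $\rho\simeq\sqrt3$. That model has one hidden Goldstone boson and quartics in the ratio $1:\sqrt3:3$.

The symmetry supplies a second visible relation, valid at any coupling by Eq.~\eqref{e.amp},
\begin{equation}
\sigma(W^+W^-\to hh)=\sigma(W^+W^-\to ZZ).
\label{e.second}
\end{equation}
For $\zeta\to0$ it imposes $r=1$, while Eq.~\eqref{e.main} imposes $w=2+r=3$. A negative $q$ would require $\rho<-\cot^2\alpha$ and hence $w>9$. We conclude that $q=1$, and so $\rho=1$. By Eq.~\eqref{e.Vdiag} the potential is then a function of $\Phi_A^2+\Phi_B^2$ alone, and by Eq.~\eqref{e.rw} we have $n+w_0=3$.

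Thus, in this limit and with $w_0=0$, Eqs.~\eqref{e.main} and \eqref{e.second} together are necessary and sufficient for the potential to be SO(8) invariant. No $Z_2$ symmetry has been assumed. At finite $\zeta$, and for any $w<9$, the visible ratio $r$ still determines $\rho$. Equation~\eqref{e.quartics} then measures the breaking of the symmetry. The price is precision, since an error $\delta r$ gives $\delta\rho\simeq\delta r/(2\sin^2\alpha)$.

\section{Lepton Collider Signals\label{s.collider}}

At an unpolarized $\ell^+\ell^-$ collider of energy $E$, the effective $W$ approximation~\cite{EWA} gives
\begin{equation}
\frac{d\sigma(\ell^+\ell^-\to\nu\bar\nu X)}{ds}=\left(\frac{g^2}{16\pi^2}\right)^2\frac{\mathcal L(s/E^2)}{s}\,\sigma(W^+W^-\to X),
\end{equation}
where $\mathcal L(\tau)=(1+\tau)\ln(1/\tau)-2(1-\tau)$. The factor $1/s$ is the one that appears in $I$. Weighting each event by $1/\mathcal L$ therefore defines a cross section
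\begin{equation}
\Sigma_X=\sigma_0\,I[\sigma(W^+W^-\to X)],\qquad\sigma_0=\frac{g^4}{256\pi^3v^2}\simeq147~\text{fb},
\end{equation}
with the integral restricted to the accessible energies. Since $\mathcal L\simeq\ln(E^2/s)$ at high energy, $\Sigma_X$ is also the asymptotic coefficient of $\ln E^2$ in the unweighted cross section, whenever the integral converges. This second form applies to partly invisible events, for which $s$ cannot be reconstructed.

Once the collider covers the energies that saturate the sum rule, our results become
\begin{align}
\Sigma_{\rm vis}&\ge\eta\,\sigma_0(1-\kappa_V^2)\simeq78~\text{fb}\times(1-\kappa_V^2)&&\text{(any coupling)},\label{e.c1}\\
\Sigma_{hh}&=\tfrac17R\,\sigma_0(1-\kappa_V^2)\simeq21~\text{fb}\times(1-\kappa_V^2)&&\text{(linear model)}.\label{e.c2}
\end{align}
Both use only charged current fusion, and neither requires a peak to be reconstructed. Equation~\eqref{e.window} corrects the second for a finite energy range. The full relation \eqref{e.main} also needs $ZZ$ and same-sign fusion. If forward muons can be tagged, invisible $ZZ$ fusion is itself observable~\cite{RSW}. Equation~\eqref{e.exchange} could then be tested energy by energy, without assumption (ii).

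Two effects lie outside the symmetric limit. The first is explicit breaking by the light Higgs mass and by the twin gauge and Yukawa couplings. In the linear model its leading effect is to replace $1/7$ in Eq.~\eqref{e.c2} by the tree-level branching ratio computed in Ref.~\cite{CKNV}. This is a relative change of order $m_T^2/m_+^2$, where $m_T$ is the twin top mass, so it shrinks in the regime where the width grows. The one-loop terms that we omit are proportional to the gauge, Yukawa or symmetry breaking quartic couplings. At strong coupling we expect similar corrections, with $m_+$ replaced by the resonance scale, but we have not bounded them.

The second is the SM continuum, which must be subtracted together with its interference with the signal. At 3~TeV it is about 130~fb for $\nu\bar\nu WW$, against about 2~fb for $\nu\bar\nu\,4b$~\cite{BRST}. Equation~\eqref{e.c2} is therefore the most accessible of our relations. Its achievable precision can only be settled by a detector-level study.

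\section{Conclusion\label{s.conclusion}}

The enhanced symmetry of the Twin Higgs can be tested without a narrow radial mode. In the symmetric limit, invisible $W^+W^-$ fusion is exactly equal to a visible $ZZ$ process. Given the standard dispersion relation, the Higgs coupling deviation is then fixed by visible rates at any coupling, and more than half of the sum rule must appear in visible $W^+W^-$ fusion. The resonance test of Ref.~\cite{CKNV} is the weak coupling limit of this relation. In the linear model it extends to finite width if the di-Higgs rate is integrated over the whole line shape, with a one-loop correction of $-0.009\,\Gamma/m_+$. Adding the comparison of $hh$ with $ZZ$ identifies the symmetry of the tree-level potential even when $Z_2$ is broken by the quartics.

\appendix

\section{The One-Loop Correction to the Di-Higgs Rate}

Inserting Eq.~\eqref{e.decomp} in Eq.~\eqref{e.AW} gives $R=1-(C_1+C_2+C_3)\epsilon+O(\epsilon^2)$. The three constants come from $A_s^*(A_t+A_u)$, from $A_t^*A_u$ and from $h_+h_+$ production. We set $m_+=1$ and write amplitudes in units of $m_+^2/F^2$.

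\subsection{Interference Terms}

With $t=-xz$ and $z$ uniform on $[0,1]$, we have $A_t=-xz/(1+xz)$. Using
\begin{equation}
{\rm PV}\int_0^\infty\frac{dx}{(x-1)(1+xz)}=-\frac{\ln z}{1+z},
\end{equation}
we find
\begin{equation}
C_1=4\,{\rm PV}\int_0^\infty\frac{dx}{x^2}A_s\langle A_t\rangle=-4\int_0^1dz\,\frac{z\ln z}{1+z}=4-\frac{\pi^2}3 .
\end{equation}
For the second term, integrating over $x$ and setting $y=2z-1$ gives
\begin{align}
C_2&=-2\int_0^1dz\,z(1-z)\int_0^\infty\frac{dx}{(1+xz)\,[1+x(1-z)]}\nonumber\\
&=-\frac12\int_0^1dy\,\frac{1-y^2}{y}\ln\frac{1+y}{1-y}=\frac12-\frac{\pi^2}8 .
\end{align}

\subsection{Pair Production of the Radial Mode}

The contact diagram, $s$-channel $h_+$ exchange and $t$- and $u$-channel Goldstone exchange give
\begin{equation}
\mathcal M(W^+W^-\to h_+h_+)=-\left(b+\frac1t+\frac1u\right),\qquad b=\frac{x+2}{x-1}.
\end{equation}
Let $\beta=\sqrt{1-4/x}$ and $L=\ln\frac{1+\beta}{1-\beta}$. The variable $t$ ranges from $-e^{L}$ to $-e^{-L}$, an interval of length $x\beta$, and $t+u=2-x$. It follows that $\langle1/t\rangle=-2L/(x\beta)$ and $\langle1/t^2\rangle=1$. Hence
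\begin{equation}
C_3=\int_4^\infty\frac{dx}{x^2}\,\beta\,\langle|\mathcal M|^2\rangle
=\int_4^\infty\frac{dx}{x^2}\,\beta\,(b^2+2)-8\int_4^\infty\frac{dx}{x^3}\,L\left(b-\frac1{x-2}\right).
\end{equation}
In the variable $\beta$ the first integral is
\begin{equation}
\frac12\int_0^1d\beta\,\beta^2\left[6-\frac{48}{3+\beta^2}+\frac{144}{(3+\beta^2)^2}\right]=6\sqrt3\,\pi-32 .
\end{equation}
For the second we use the partial fractions
\begin{equation}
\frac1{x^3}\left(b-\frac1{x-2}\right)=3\left(\frac1{x-1}-\frac1x\right)-\frac18\left(\frac1{x-2}-\frac1x\right)-\frac{11}{4x^2}-\frac3{2x^3}
\end{equation}
and the dispersive representation
\begin{equation}
\int_4^\infty dx\,L\left(\frac1{x-y}-\frac1x\right)=2\arcsin^2\frac{\sqrt y}2=\frac y2+\frac{y^2}{24}+\dots
\end{equation}
The second integral is then $\frac{\pi^2}6-\frac{\pi^2}{64}-\frac{11}8-\frac1{16}$, and
\begin{equation}
C_3=6\sqrt3\,\pi-\frac{41}2-\frac{29\pi^2}{24}.
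\end{equation}
Adding the three constants gives $6\sqrt3\,\pi-16-5\pi^2/3$, as used in Eq.~\eqref{e.R}.

\subsection{Comparison with the Heavy Higgs Width}

Let $K$ be the ratio of the one-loop width of $h_+$ to its tree-level value. The line shape in $R$ can be expanded directly using
\begin{equation}
\frac1{(x-1)^2+\Gamma^2}=\frac\pi\Gamma\,\delta(x-1)+{\rm FP}\frac1{(x-1)^2}+O(\Gamma),
\end{equation}
where FP denotes the finite part. The delta function contributes $K$. The finite part contributes $N\epsilon\,{\rm FP}\!\int_0^\infty dx/(x-1)^2=-N\epsilon$. Equation~\eqref{e.R} therefore implies
\begin{equation}
K=1+\left(N+16-6\sqrt3\,\pi+\frac{5\pi^2}3\right)\epsilon .
\end{equation}
For $N=3$ the coefficient is $2.80095$. This agrees analytically with the diagrammatic result for a heavy SM Higgs~\cite{MW}; see Eqs.~(16) and (18) of Ref.~\cite{FKKR}.

\end{document}
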